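\documentclass{amsart}
\usepackage{amssymb,esint,hyperref}
\newcommand\dmu{\,d\mu}
\newcommand\dt{\,dt}
\newcommand\dnu{\,d\nu}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Intrinsic Harnack inequalities for all exponents]{Characterization of intrinsic parabolic Harnack inequalities for all exponents in arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $1<p<\infty$ and $0<q<\infty$, we determine the metric measure spaces in which nonnegative solutions of $\partial_tu^q=\Delta_pu$ satisfy the intrinsic parabolic Harnack inequality. It holds if and only if the measure is doubling, a $(1,p)$-Poincar\'e inequality holds and $q<N(p-1)/(N-p)_+$, where $N$ is the upper exponent of volume growth. The only assumption on the space is that balls have finite and positive measure. In particular, the Harnack inequality for slow diffusion implies volume doubling, which answers a question of Elenius.
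\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold, the parabolic Harnack inequality for the heat equation holds exactly when the volume is doubling and a $(1,2)$-Poincar\'e inequality holds. This theorem of Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} has counterparts for Dirichlet spaces \cite{St} and graphs \cite{De}. We study its analogue for the doubly nonlinear equation
\begin{equation}\label{pde}
\partial_t(|u|^{q-1}u)-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,\quad 0<q<\infty .
\end{equation}
Throughout, we write
\[
m=q+1-p .
\]
The diffusion is slow if $m<0$ and fast if $m>0$, and $m=0$ gives Trudinger's equation. A solution of size $k$ evolves over a distance $r$ in a time of order $k^mr^p$. Accordingly, the intrinsic Harnack inequality bounds $u(x_0,t_0)$ by the infimum of $u$ over $B(x_0,r)$ after a waiting time of order $u(x_0,t_0)^mr^p$.

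Two characterizations are known, both for complete geodesic spaces. Elenius and Kinnunen \cite{EK} showed for $m=0$ that the Harnack inequality is equivalent to doubling together with a $(1,p)$-Poincar\'e inequality. They assume that $N^{1,p}(X)$ is reflexive and, if $p\ne2$, a Rellich--Kondrachov property. Elenius \cite{E} showed for $m<0$ that the intrinsic Harnack inequality is equivalent to the Poincar\'e inequality. He assumes that the measure is doubling and, if $q\neq1$, the Rellich--Kondrachov property, and he asks whether doubling follows from the Harnack inequality. For $m>0$ a further condition is needed, since in $\mathbb R^N$ the Harnack inequality holds only for $q<N(p-1)/(N-p)_+$, see \cite{BDGLS}.

Our main result covers all exponents and removes all of these assumptions, including completeness and the existence of geodesics.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $0<q<\infty$, and let $(X,d,\mu)$ be a metric measure space in which every ball has finite and positive measure. The following are equivalent.
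\begin{itemize}
\item[(1)] A $(1,p)$-Poincar\'e inequality holds, and there are $c_\mu\ge1$ and $Q>0$ with $(q+1-p)Q<pq$ such that
\begin{equation}\label{vol}
\mu(B(x,R))\le c_\mu\Big(\frac Rr\Big)^Q\mu(B(x,r)),\qquad x\in X,\quad 0<r\le R.
\end{equation}
\item[(2)] The intrinsic parabolic Harnack inequality of Definition \ref{PHI} holds.
\end{itemize}
The constants in each condition depend only on $p$, $q$ and the constants in the other. If $X$ is geodesic, then \textup{(1)} implies \textup{(2)} with the dilation $\sigma=4$ used in \cite{E}.
\end{theorem}

For $m\le0$ the restriction on $Q$ is void, and \eqref{vol} just says that $\mu$ is doubling. Thus the question in \cite{E} has a positive answer. Our solutions are those of \cite{E}, except that measurability in time is understood in $L^p$ rather than in $N^{1,p}$. This makes no difference in the settings of \cite{E,EK}, and the answer to the question does not depend on it, see Section \ref{parsp} and Remark \ref{verbatim}.

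The implication $(1)\Rightarrow(2)$ is proved in Section \ref{suff}. Harnack inequalities of this type are known in $\mathbb R^N$ \cite{DGV08,DGV,BHSS,BDGLS}, and in metric spaces for $m\le0$ under further assumptions \cite{MM,He,EK,E}. We give a full proof, using Moser's logarithmic estimate and the point selection and time changes of DiBenedetto, Gianazza and Vespri \cite{DGV08,DGV}. For $m>0$ the main step is a weak Harnack inequality. The sharp forms of such estimates in \cite{GLL,BDGLS} use a comparison principle, whereas we lower a truncation level repeatedly and use only energy estimates. The mass estimate behind this iteration is related to the integral Harnack inequalities in \cite{DGV,CHSL}.

Section \ref{exist} solves a Cauchy--Dirichlet problem by the Crandall--Liggett theorem, which needs no compactness. The implication $(2)\Rightarrow(1)$ is proved in Section \ref{nec}. Both doubling and the Poincar\'e inequality are deduced from a single capacity estimate, Proposition \ref{cap}. For $m>0$ it follows by iterating the Harnack inequality in time. As explained in \cite{E}, this iteration stalls when $m<0$. For $m\le0$ we instead pass to the elliptic equation $\Delta_ph=\lambda h^q$ by separating variables, and we spread positivity by means of an upper obstacle that blows up near a ball. A maximum principle for the parabolic equation provides short chains, which replace geodesics. The comparison of an obstacle problem with its harmonic replacement goes back to Caffarelli and Kinderlehrer \cite{CK}. For related uses of the elliptic Harnack inequality in proving Poincar\'e inequalities see \cite{EK,Y}, and for chain estimates in the linear theory see \cite{Mu}.

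Theorem \ref{main} identifies the exact range of exponents in every space. Let $N$ be the infimum of the exponents $Q$ for which \eqref{vol} holds with some $c_\mu$.

\begin{corollary}
Fix $1<p<\infty$. If $\mu$ is doubling and a $(1,p)$-Poincar\'e inequality holds, then the intrinsic parabolic Harnack inequality holds exactly for
\[
0<q<\frac{N(p-1)}{(N-p)_+},
\]
where the upper bound is $\infty$ if $N\le p$. Otherwise it holds for no $q>0$.
\end{corollary}

In particular, the inequality fails at the critical exponent in every space.

\section{Preliminaries}

\subsection{Upper gradients and Sobolev spaces}
The measure $\mu$ is Borel regular and $0<\mu(B)<\infty$ for every open ball $B$. Hence $X$ is separable. For an open set $\Omega$ we denote the Newton--Sobolev space by $N^{1,p}(\Omega)$ and the minimal $p$-weak upper gradient of $v$ by $g_v$. Functions that agree almost everywhere are identified. We use the chain and product rules and the following facts, which hold in any such space, see \cite[Chapters 2 and 6]{BB}.

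First, $g_v=g_w$ almost everywhere on each level set of $v-w$. Suppose that $v,w,\psi$ are Sobolev functions and that there is a finite set which, at almost every point, contains $\psi$ or $v-w-\psi$. Then
\begin{equation}\label{exch}
g_{v-\psi}^p+g_{w+\psi}^p=g_v^p+g_w^p\quad\text{almost everywhere}.
\end{equation}
Second, if $v_j\to v$ in $L^p(\Omega)$ and $g_{v_j}$ is bounded in $L^p(\Omega)$, then $v\in N^{1,p}(\Omega)$ and $\|g_v\|_p\le\liminf\|g_{v_j}\|_p$. Together with Mazur's lemma, this gives minimizers for all the convex variational problems below.

A \emph{cutoff between} $B(x,r)$ and $B(x,R)$ is a $2/(R-r)$-Lipschitz function $0\le\eta\le1$ that equals $1$ in $B(x,r)$ and vanishes outside $B(x,(r+R)/2)$. Multiplying by a cutoff shows that a function in $N^{1,p}(B(x,R))$ that vanishes outside $B(x,r)$ extends by zero to a function in $N^{1,p}(X)$.

\subsection{Poincar\'e inequalities}
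A $(1,p)$-Poincar\'e inequality holds if there are $c_P>0$ and $\tau\ge1$ such that
\begin{equation}\label{PI}
\fint_{B}|v-v_B|\dmu\le c_Pr\Big(\fint_{\tau B}g_v^p\dmu\Big)^{1/p}
\end{equation}
for every ball $B=B(x,r)$ and every $v\in N^{1,p}(\tau B)$, where $\tau B=B(x,\tau r)$.

Suppose that \eqref{PI} holds and that \eqref{vol} holds with $Q>p$. After changing $c_P$ and $\tau$, the left-hand side of \eqref{PI} may be replaced by $(\fint_B|v-v_B|^{p^*}\dmu)^{1/p^*}$, where $p^*=pQ/(Q-p)$, see \cite[Theorem 4.21]{BB}. In a geodesic space one can take $\tau=1$, see \cite[Theorem 9.1.15]{HKST}. Consequently,
\begin{equation}\label{sob}
\Big(\fint_B|v|^{p^*}\dmu\Big)^{1-p/Q}\le C\fint_B(r^pg_v^p+|v|^p)\dmu
\end{equation}
if $v\in N^{1,p}(X)$ vanishes outside $B$, and
\begin{equation}\label{PI0}
\fint_B|v|^p\dmu\le C(\alpha)r^p\fint_{\tau B}g_v^p\dmu
\end{equation}
if $v\in N^{1,p}(\tau B)$ vanishes on a subset of $B$ of measure at least $\alpha\mu(B)$. Under the same assumptions $N^{1,p}(X)$ is separable, see \cite{AHM}.

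\subsection{Parabolic Sobolev spaces}\label{parsp}
Let $I$ be a bounded open interval and let $\nu$ be the product of $\mu$ and Lebesgue measure. We denote by $\mathcal P(\Omega\times I)$ the class of all $u\in L^p(\Omega\times I)\cap L^{q+1}(\Omega\times I)$ such that $u(t)\in N^{1,p}(\Omega)$ for almost every $t$ and $\int_I\int_\Omega g_{u(t)}^p\dmu\dt<\infty$. The inner integral is measurable in $t$ by lower semicontinuity.

Suppose that $N^{1,p}(X)$ is separable, and let $\eta$ be a Lipschitz function whose support is bounded and has positive distance from $X\setminus\Omega$. Then $t\mapsto\eta u(t)$ is strongly measurable in $N^{1,p}(X)$, since its distance to each fixed element is measurable. Thus $\mathcal P$ agrees locally with the Bochner class used in \cite{E,EK}, and $g_u$ is $\nu$-measurable. This applies under condition (1) of Theorem \ref{main}. It also applies if $N^{1,p}(X)$ is reflexive, in particular if $X$ is complete and $\mu$ is doubling, see \cite{ACD}.

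A \emph{Lebesgue time} of $u$ is a Lebesgue point of $t\mapsto u(t)\in L^{q+1}(\Omega)$.

\section{Doubly nonlinear equations}

A \emph{test function} is a function $\varphi\in\mathcal P(\Omega\times I)$ with $\partial_t\varphi\in L^{q+1}(\Omega\times I)$ that vanishes outside $\Omega'\times I'$. Here $I'\subset I$ is compact, and $\Omega'$ is bounded and has positive distance from $X\setminus\Omega$.

\begin{definition}
A nonnegative function $u\in\mathcal P(\Omega\times I)$ is a \emph{solution} of \eqref{pde} if
\begin{equation}\label{var}
p\int_I\!\int_\Omega u^q\partial_t\varphi\dmu\dt+\int_I\!\int_\Omega g_u^p\dmu\dt\le\int_I\!\int_\Omega g_{u+\varphi}^p\dmu\dt
\end{equation}
for every test function $\varphi$. It is a \emph{supersolution} if \eqref{var} holds for every test function $\varphi\ge0$.
\end{definition}

All solutions and supersolutions in this paper are nonnegative. By truncation, it is enough to verify \eqref{var} for bounded $\varphi$.

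\begin{definition}\label{PHI}
The \emph{intrinsic parabolic Harnack inequality} holds if there are $c_1>0$, $c_2\ge2$ and $\sigma\ge1$ with the following property. For every solution $u$ in $\Omega\times I$ and almost every $(x_0,t_0)\in\Omega\times I$, if $k=u(x_0,t_0)>0$, $r>0$ and
\[
B(x_0,\sigma r)\times\big(t_0-c_1k^m(\sigma r)^p,\,t_0+c_1k^m(\sigma r)^p\big)\subset\Omega\times I,
\]
then $u\ge k/c_2$ almost everywhere in $B(x_0,r)\times(t_0+\frac12c_1k^mr^p,\,t_0+c_1k^mr^p)$.
\end{definition}

If $u$ is a (super)solution, then $k^{-1}u(x,t_0+k^mr^pt)$ is a (super)solution for the metric $d/r$ and any constant multiple of $\mu$. The constants in Theorem \ref{main} are unaffected by this change. We refer to it as \emph{scaling}.

\subsection{Energy estimate}
\begin{lemma}\label{energy}
Assume that $N^{1,p}(X)$ is separable, and let $u$ be a solution in $\Omega\times I$. Let $F\colon[0,\infty)\to\mathbb R$ be Lipschitz, nondecreasing and piecewise $C^1$. Let $H'(s)=qs^{q-1}F(s)$, and let $R\ge0$ be a function with $|F|^p\le R\,(F')^{p-1}$. Let $\eta\ge0$ be Lipschitz and vanish outside $\Omega'\times I$, with $\Omega'$ as above. Then, for all Lebesgue times $t_1<t_2$,
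\begin{multline*}
\Big[\int_\Omega H(u)\eta^p\dmu\Big]_{t_1}^{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int_\Omega F'(u)g_u^p\eta^p\dmu\dt\\
\le\int_{t_1}^{t_2}\!\!\int_\Omega\big(c(p)R(u)g_\eta^p+H(u)\partial_t\eta^p\big)\dmu\dt .
\end{multline*}
If $F\le0$, it suffices that $u$ is a supersolution.
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a Lipschitz test function and $\psi=\zeta F(u)$. We test \eqref{var} with $\varphi(t)=-\frac\epsilon h\int_t^{t+h}\psi(s)\,ds$, which is nonnegative if $F\le0$. As a function of $s^q$, the function $H(s)$ is convex with derivative $F(s)$. Hence
\[
\int u^q\partial_t\varphi\dnu=\frac\epsilon h\int\zeta F(u)\big(u^q-u^q(t-h)\big)\dnu\ge\frac\epsilon h\int\zeta\big(H(u)-H(u(t-h))\big)\dnu .
\]
As $h\to0$, the right-hand side tends to $-\epsilon\int H(u)\partial_t\zeta\dnu$, and $\varphi\to-\epsilon\psi$ in $L^p(I;N^{1,p}(X))$. For small $\epsilon$, differentiation along curves gives
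\[
g_{u-\epsilon\psi}\le(1-\epsilon\zeta F'(u))g_u+\epsilon|F(u)|g_\zeta .
\]
Dividing \eqref{var} by $p\epsilon$ and letting $\epsilon\to0$, we obtain
\[
\int\big(F'(u)g_u^p\zeta-H(u)\partial_t\zeta\big)\dnu\le\int|F(u)|g_u^{p-1}g_\zeta\dnu .
\]
Take $\zeta=\eta^p\xi(t)$, where $\xi$ approximates $\chi_{(t_1,t_2)}$, and apply Young's inequality.
\end{proof}

\subsection{Change of time}
\begin{lemma}\label{time}
Let $u$ be a supersolution in $\Omega\times I$. Let $a$ be smooth, positive and nondecreasing on $\overline I$, and let $s'(t)=a(t)^m$. Then the function $v$ defined by $v(s(t))=a(t)u(t)$ is a supersolution in $\Omega\times s(I)$.
\end{lemma}

\begin{proof}
Let $D(w;\varphi)$ be the right derivative at $\epsilon=0$ of the convex function $\epsilon\mapsto\frac1p\int_\Omega g_{w+\epsilon\varphi}^p\dmu$. By convexity, $u$ is a supersolution if and only if $\int u^q\partial_t\varphi\dnu\le\int D(u;\varphi)\dt$ for all test functions $\varphi\ge0$. Moreover, $D(aw;b\varphi)=a^{p-1}bD(w;\varphi)$ for $a,b>0$. Given $\varphi\geq0$, let $\tilde\varphi(t)=\varphi(s(t))$. Then
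\begin{align*}
\iint v^q\partial_s\varphi\dmu\,ds&=\iint a^qu^q\partial_t\tilde\varphi\dmu\dt\le\iint u^q\partial_t(a^q\tilde\varphi)\dmu\dt\\
&\le\int a^qD(u;\tilde\varphi)\dt=\int D(v;\varphi)\,ds.\qedhere
\end{align*}
\end{proof}

\section{Poincar\'e inequality and volume growth imply the Harnack inequality}\label{suff}

In this section we assume condition (1) of Theorem \ref{main}. Since $m<q$, we may increase $Q$ so that $Q>p$ and still $mQ<pq$. Constants depend on $p,q,Q,c_\mu,c_P,\tau$ and on the indicated parameters. We write $B_r=B(x_0,r)$ and $\bar p=\max\{p,q+1\}$. Whenever we scale a ball to $B_1$, we also normalize $\mu(B_1)=1$.

\subsection{A De Giorgi lemma and local boundedness}
\begin{lemma}\label{DG}
For every $\theta>0$ there is $\gamma=\gamma(\theta)>0$ with the following property. Let $k>0$ and
\[
Z=B_r\times(t_0-\theta k^mr^p,t_0),\qquad Z'=B_{2r/3}\times(t_0-\tfrac12\theta k^mr^p,t_0).
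\]
\begin{itemize}
\item[(a)] If $u$ is a solution in $Z$ and $\fint_Z(u/k-1)_+^{\bar p}\dnu\le\gamma$, then $u\le2k$ almost everywhere in $Z'$.
\item[(b)] If $u$ is a supersolution in $Z$ and $\nu(\{u<k\}\cap Z)\le\gamma\nu(Z)$, then $u\ge k/2$ almost everywhere in $Z'$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale so that $k=r=1$ and $t_0=0$. In case (a) let $w_n=(u-2+2^{-n})_+$, and in case (b) let $w_n=(\frac12+2^{-n-1}-u)_+$. Let $D_n=B_{(2+2^{-n})/3}$, $I_n=(-\frac\theta2(1+2^{-n}),0)$ and $Y_n=\int_{D_n\times I_n}w_n^{\bar p}\dnu$. Then $Y_0\le\gamma\theta$.

Apply Lemma \ref{energy} with $F(u)=w_{n+1}$ in case (a) and $F(u)=-w_{n+1}$ in case (b). Take $R(u)=w_{n+1}^p$, and let $H$ vanish where $F$ does. The truncation levels lie in $[\frac12,2]$, so $H(u)$ is comparable to $(1+w_{n+1})^{q-1}w_{n+1}^2$. Note also that $1+w_n\le2^{n+3}w_n$ on $\{w_{n+1}>0\}$. Using a space-time cutoff, we conclude that each of
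\[
\nu(\{w_{n+1}>0\}\cap(D_n\times I_n)),\quad\esssup_{t\in I_{n+1}}\int_{D_{n+1}}w_{n+2}^{q+1}\dmu,\quad\int_{D_{n+1}\times I_{n+1}}(g_{w_{n+2}}^p+w_{n+2}^p)\dnu
\]
is at most $C^{n+1}Y_n$. Apply \eqref{sob} to $\eta w_{n+2}$, where $\eta$ is a cutoff between $D_{n+2}$ and $D_{n+1}$. With $\ell=p+p(q+1)/Q$, H\"older's inequality gives
\[
\int_{D_{n+2}\times I_{n+2}}w_{n+2}^\ell\dnu\le(C^{n+1}Y_n)^{1+p/Q}.
\]
Since $mQ<pq$, we have $\ell>\bar p$. H\"older's inequality now yields $Y_{n+2}\le(C^{n+1}Y_n)^{1+p\bar p/(Q\ell)}$. Thus $Y_{2n}\to0$ if $\gamma$ is small.
\end{proof}

\begin{corollary}\label{bdd}
A solution in $B_R\times I$ is essentially bounded in $B_{R'}\times I'$ whenever $R'<R$ and $I'\subset I$ is compact.
\end{corollary}

\begin{proof}
We use Lemma \ref{DG}(a) with $\theta=1$ and large $k$. If $m\le0$, fix a small radius $r$. The average in (a) is then at most $Ck^{-m-p}\int u^p\dnu$, and $m+p>0$. If $m>0$, choose $r$ so that $k^mr^p$ is a fixed small number. By \eqref{vol}, the average is at most $Ck^{mQ/p-q-1}\int u^{q+1}\dnu$. In both cases it tends to zero as $k\to\infty$, uniformly over cylinders near $B_{R'}\times I'$.
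\end{proof}

Let $u^*(z)$ be the infimum of $\esssup_Uu$ over all neighborhoods $U$ of $z$. Then $u\le u^*$ almost everywhere.

\begin{lemma}\label{select}
Let $\beta>0$ with $m\beta<p$, and let $A=2/(1-2^{m\beta-p})$. There is $\alpha=\alpha(\beta)>0$ with the following property. If $u$ is a solution in $B_{3\rho}\times(-A\rho^p,A\rho^p)$ and $u^*(x_0,0)\ge1$, then there are an integer $j\ge0$, a point $x'\in B_{2\rho}$ and a set of times $t'\in(-A\rho^p,A\rho^p)$ of positive measure such that
\[
\mu(\{u(t')\ge2^{\beta j-2}\}\cap B(x',2^{-j}\rho))\ge\alpha\mu(B(x',2^{-j}\rho)).
\]
\end{lemma}

\begin{proof}
Let $k_j=2^{\beta j}$, $\rho_j=2^{-j}\rho$ and $h_j=k_j^m\rho_j^p$. Then $\sum\rho_j=2\rho$ and $\sum h_j=A\rho^p/2$. Start with $z_0=(x_0,0)$. Given $z_j=(x_j,t_j)$ with $u^*(z_j)\ge k_j$, choose, if possible, a point $z_{j+1}\in B(x_j,\rho_j)\times(t_j-h_j,t_j+h_j)$ with $u^*(z_{j+1})\ge k_{j+1}$.

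By Corollary \ref{bdd} the process stops at some $j$. Then $u\le2^\beta k_j$ almost everywhere in $Z=B(x_j,\rho_j)\times(t_j-h_j,t_j+h_j/2)$. The conclusion of Lemma \ref{DG}(a) with $k=k_j/4$ and $\theta=\frac324^m$ fails, since $z_j\in Z'$. Hence $\nu(\{u>k_j/4\}\cap Z)\ge\gamma2^{-(\beta+2)\bar p}\nu(Z)$, and the claim follows from Fubini's theorem.
\end{proof}

\subsection{Propagation of positivity in measure}
Let $\Theta(s)=(q+1)s^q-qs^{q+1}$ for $0\le s\le1$ and $\Theta(s)=1$ for $s\ge1$. This function increases strictly from $0$ to $1$ on $[0,1]$. For $F(s)=-(k-s)_+$ we may take $H(s)=\frac{k^{q+1}}{q+1}(1-\Theta(s/k))$ and $R=k^p$ in Lemma \ref{energy}. Thus, for a supersolution $u$, a cutoff $\eta$ and Lebesgue times $t_1<t_2$,
\begin{equation}\label{prop}
\int\Theta\Big(\frac{u(t_2)}k\Big)\eta^p\dmu\ge\int\Theta\Big(\frac{u(t_1)}k\Big)\eta^p\dmu-Ck^{-m}(t_2-t_1)\int g_\eta^p\dmu .
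\end{equation}

\begin{lemma}\label{log}
Let $\mu(B_1)=1$. Let $v$ be a supersolution in $B_{4\tau}\times(0,S)$ with $\mu(\{v(t)\ge1\}\cap B_3)\ge\alpha>0$ for almost every $t$. Then, for $0<\delta<\frac14$,
\[
\nu\big(\{v<\delta\}\cap(B_3\times(0,S))\big)\le C(\alpha)\frac{S+h(\delta)}{\log^p(1/\delta)},
\]
where $h(\delta)=1$ if $m>0$ and $h(\delta)=\delta^m\log(1/\delta)$ if $m\le0$.
\end{lemma}

\begin{proof}
Take $F(s)=-((s+\delta)^{1-p}-(1+\delta)^{1-p})_+$ and $R=C$ in Lemma \ref{energy}. The oscillation of $H$ is at most $q\int_0^1s^{q-1}(s+\delta)^{1-p}\,ds\le Ch(\delta)$. Hence $w=\log_+\frac{1+\delta}{v+\delta}$ satisfies
\[
\int_0^S\!\!\int_{B_{3\tau}}g_w^p\dmu\dt\le C(S+h(\delta)).
\]
Since $w=0$ on $\{v\ge1\}$ and $w\ge\frac12\log(1/\delta)$ on $\{v<\delta\}$, the claim follows from \eqref{PI0}.
\end{proof}

\subsection{Expansion of positivity for $m\le0$}
\begin{proposition}\label{expand}
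Let $m\le0$ and $0<\alpha\le1$. There are $b>0$ and $0<\epsilon<1$, depending on $\alpha$, with the following property. Let $u$ be a supersolution in $B_{4\tau r}\times I$, let $k>0$, and let $t_1$ be a Lebesgue time with $[t_1,t_1+bk^mr^p]\subset I$. If $\mu(\{u(t_1)\ge k\}\cap B_r)\ge\alpha\mu(B_r)$, then
\[
u\ge\epsilon k\quad\text{almost everywhere in }B_{2r}\times(t_1+\tfrac12bk^mr^p,\,t_1+bk^mr^p).
\]
\end{proposition}

\begin{proof}
Scale so that $k=r=1$ and $t_1=0$. Use \eqref{prop} with a cutoff between $B_2$ and $B_3$, together with $\Theta(s)\le(q+1)s^q$. We find $\theta,\epsilon_1>0$, depending on $\alpha$, such that
\[
\mu(\{u(t)\ge\epsilon_1\ell\}\cap B_3)\ge\alpha/4
\]
for every level $0<\ell\le1$ and every Lebesgue time $0<t\le\theta\ell^m$.

Let $a(t)=\epsilon_1^{-1}(1+t/\theta)^{-1/m}$ if $m<0$, and $a=\epsilon_1^{-1}$ if $m=0$. Let $s(t)=\int_0^ta^m$, and let $v$ be as in Lemma \ref{time}. The choice $\ell=1/(\epsilon_1a(t))$ gives $\mu(\{v(s)\ge1\}\cap B_3)\ge\alpha/4$ for almost every $s$.

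Take $S=\theta\delta^m$ in Lemma \ref{log}. The relative measure of $\{v<\delta\}$ in $B_3\times(0,S)$ is then at most $C(\alpha)\log^{1-p}(1/\delta)$. Fix $\delta=\delta(\alpha)$ so that this is at most $\gamma(3^{-p}\theta)$. Lemma \ref{DG}(b) gives $v\ge\delta/2$ in $B_2\times(S/2,S)$. The function $s(t)$ is concave and unbounded. We define $b$ by $s(b)=S$, so that $s(b/2)\ge S/2$. Thus $u\ge\delta/(2a(b))$ in $B_2\times(b/2,b)$.
\end{proof}

\subsection{A weak Harnack inequality for $m>0$}
\begin{proposition}\label{weak}
Let $m>0$. There is $\theta_0>0$, and for every $0<\theta_1<\theta_0$ there is $\epsilon>0$, with the following property. Let $u$ be a supersolution in $B_{4\tau r}\times I$, let $k>0$ and $\theta_1<\theta_2\le\theta_0$, and let $t_1$ be a Lebesgue time with $[t_1,t_1+\theta_2k^mr^p]\subset I$. If $\fint_{B_r}u(t_1)^q\dmu\ge k^q$, then
\[
u\ge\epsilon k\quad\text{almost everywhere in }B_r\times(t_1+\theta_1k^mr^p,\,t_1+\theta_2k^mr^p).
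\]
\end{proposition}

\begin{proof}
Scale so that $k=r=1$ and $t_1=0$. Fix $a>0$ so small that
\[
\vartheta=\frac{(1+a)(p-1)}q<1\qquad\text{and}\qquad\omega=\frac{pq}Q-m-a>0 .
\]
For $M\ge1$ let
\[
F_M(s)=-\big(1+(1+s)^{-a}\big)\min\{1,(2-s/M)_+\},\qquad\Psi_M(s)=q\int_0^s\xi^{q-1}|F_M(\xi)|\,d\xi .
\]
Then $\min\{s,M\}^q\le\Psi_M(s)\le2\min\{s,2M\}^q$. Moreover,
\[
F_M'(s)\ge a(1+s)^{-1-a}\min\{1,(2-s/M)_+\}.
\]
In Lemma \ref{energy} we may therefore take $R(s)=C(1+s)^{q\vartheta}\chi_{\{s<2M\}}\le C(1+\Psi_M(s))^\vartheta$. For Lebesgue times $t'<t''$ and a cutoff $\eta$ we obtain
\begin{multline}\label{mass}
\int\Psi_M(u(t'))\eta^p\dmu+cM^{-1-a}\int_{t'}^{t''}\!\!\int_{\{u<M\}}g_u^p\eta^p\dmu\dt\\
\le\int\Psi_M(u(t''))\eta^p\dmu+C\int_{t'}^{t''}\!\!\int(1+\Psi_M(u))^\vartheta g_\eta^p\dmu\dt .
\end{multline}

\emph{Step 1: lowering the truncation level.} Let $M\ge M_0$, where $M_0$ is large, and let $\rho=M^{-\omega/(2p+6)}$. Suppose that $\int_{B_R}\Psi_M(u(t'))\dmu\ge y$ at a Lebesgue time $t'$, where $\frac12\le y\le1$ and $1\le R\le2-3\rho$. We claim that there is a Lebesgue time $t''\in J=(t',t'+\rho^{p+2})$ with
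\begin{equation}\label{lower}
\int_{B_{R+3\rho}}\Psi_{M/2}(u(t''))\dmu\ge y-\rho .
\end{equation}
Suppose not. Then $\int_{B_{R+3\rho}}\Psi_M(u(t))\dmu\le C$ for almost every $t\in J$. By \eqref{mass} with a cutoff between $B_R$ and $B_{R+\rho}$, we have $\int_{B_{R+\rho}}\Psi_M(u(t))\dmu\ge y-C\rho^2\ge y-\rho/2$. The difference $\Psi_M-\Psi_{M/2}$ vanishes on $[0,M/2]$ and is at most $CM^q$. Hence
\[
\mu(\{u(t)>M/2\}\cap B_{R+\rho})\ge c\rho M^{-q},\qquad\mu(\{u(t)>M/4\}\cap B_{R+3\rho})\le CM^{-q}
\]
for almost every $t\in J$. Next, \eqref{mass} with a cutoff between $B_{R+2\rho}$ and $B_{R+3\rho}$ gives
\[
\int_J\int_{B_{R+2\rho}\cap\{u<M\}}g_u^p\dmu\dt\le CM^{1+a}.
\]
Apply \eqref{sob} to $\eta\min\{(u-M/4)_+,M/4\}$, where $\eta$ is a cutoff between $B_{R+\rho}$ and $B_{R+2\rho}$, and integrate over $J$. Since $p-q<1$, this gives
\[
\rho^{p+2}M^p(\rho M^{-q})^{1-p/Q}\le CM^{1+a}+C\rho^2M^{p-q}\le CM^{1+a}.
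\]
Thus $M^{\omega/2}=\rho^{p+3}M^\omega\le C$, which is false if $M_0$ is large. This proves \eqref{lower}.

Enlarge $M_0=M_0(\theta_1)$ so that the sum of the numbers $\rho$ corresponding to $M=2^iM_0$, $i\ge1$, is less than $\min\{1/8,\theta_1/2\}$. By monotone convergence, $\int_{B_1}\Psi_{2^nM_0}(u(0))\dmu\ge3/4$ for some $n\ge1$. Applying \eqref{lower} $n$ times, we find a Lebesgue time $0<t_2<\theta_1/2$ with $\int_{B_{3/2}}\Psi_{M_0}(u(t_2))\dmu\ge1/2$.

\emph{Step 2: persistence.} Let $\eta=\zeta^{1/(1-\vartheta)}$, where $\zeta$ is a cutoff between $B_{3/2}$ and $B_2$. Then $g_\eta\le C\eta^\vartheta$. By \eqref{mass}, the function $Y(t)=\int\Psi_{M_0}(u(t))\eta^p\dmu$ satisfies
\[
Y(t'')\ge Y(t')-C\int_{t'}^{t''}(1+Y)\dt ,
\]
where $C$ is independent of $M_0$. Hence $e^{Ct}(1+Y(t))$ is nondecreasing along Lebesgue times. Fix $\theta_0$ so that $e^{C\theta_0}\le6/5$. Then $Y\ge1/4$ almost everywhere in $(t_2,\theta_2)$. Since $\Psi_{M_0}(s)\le2\min\{s,2M_0\}^q$, there are $\ell,\alpha>0$, depending on $\theta_1$, such that
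\[
\mu(\{u(t)\ge\ell\}\cap B_2)\ge\alpha\quad\text{for almost every }t\in(\theta_1/2,\theta_2).
\]
We may assume that $\ell^m\le\theta_1/2$.

\emph{Step 3: pointwise positivity.} Fix $T\in(\theta_1,\theta_2]$, and scale so that $\ell=1$ and $T=0$. The last estimate then holds for almost every $t\in(-1,0)$. It suffices to show that $u\ge c$ in $B_1\times(-c,0)$ for some $c=c(\alpha)>0$.

Let $0<\kappa\le2^{-m}$ and $0<\delta<\frac14$ be chosen below, and let $h=\kappa\delta^m$. Apply Lemma \ref{time} on $(-h,-he^{-1/h})$ with the factor $(h/|t|)^{1/m}\ge1$. The new time $s=h\log(h/|t|)$ runs over $(0,1)$. By Lemma \ref{log}, we can choose $\delta=\delta(\alpha,\kappa)$ so that there is a Lebesgue time $t_3\in(-h,-he^{-1/h})$ with
\[
\mu(\{u(t_3)<k\}\cap B_3)\le\kappa,\qquad k=\delta(|t_3|/h)^{1/m}.
\]
Note that $k^{-m}|t_3|=\kappa$. By \eqref{prop}, $\mu(\{u(t)<k/2\}\cap B_2)\le C\kappa$ for almost every $t\in(t_3,0)$. The level $k'=|t_3|^{1/m}$ is at most $k/2$. If $\kappa$ is a sufficiently small constant, Lemma \ref{DG}(b) applies in $B_2\times(t_3,0)$ with level $k'$ and $\theta=2^{-p}$. Thus $u\ge k'/2$ in $B_1\times(t_3/2,0)$. Since $|t_3|\ge he^{-1/h}$, the proof is complete.
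\end{proof}

\subsection{Parabolic Harnack inequality}
\begin{theorem}\label{thmsuff}
The intrinsic parabolic Harnack inequality holds with $\sigma=4\tau$.
\end{theorem}

\begin{proof}
Consider a point at which $0<u\le u^*$. Scale so that $u(x_0,t_0)=r=1$ and $t_0=0$. Then $u$ is a solution in $B_{4\tau}\times(-4c_1,4c_1)$, where $c_1$ is chosen below.

Suppose that $m>0$. Apply Lemma \ref{select} with $\beta=Q/q$ and a small $\rho\le1/3$, and set $c_1=4A\rho^p$. By \eqref{vol}, there is a Lebesgue time $t'$ with $|t'|<c_1/4$ and
\[
\fint_{B_1}u(t')^q\dmu\ge c\,2^{jQ}(2^{-j}\rho)^Q=c\rho^Q=:k^q .
\]
Since $mQ/q<p$, we can fix $\rho$ so small that $\frac54c_1\le\theta_0k^m$. Proposition \ref{weak} gives $u\ge\epsilon k$ in $B_1\times(t'+\frac14c_1,t'+\frac54c_1)$. This set contains $B_1\times(c_1/2,c_1)$.

Suppose that $m\le0$. Let $b$ and $\epsilon$ be the constants of Proposition \ref{expand} for $\alpha=1$, and define $\beta$ by $2^\beta=1/\epsilon$. Apply Lemma \ref{select} with $\rho=3/32$. Then apply Proposition \ref{expand} in $B(x',2^{-j}\rho)$ with $\alpha=\alpha(\beta)$, and call the resulting constants $b_0$ and $\epsilon_0$. Apply it $j+2$ more times with $\alpha=1$, doubling the radius each time. All the levels are at least
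\[
k_*=\epsilon^{j+2}\epsilon_02^{\beta j-2}=\epsilon^2\epsilon_0/4,
\]
and the waiting times add up to at most $(b_0+b)k_*^m$. We arrive at a Lebesgue time $t_1$ such that
\[
u(t_1)\ge k_*\text{ in }B(x',3/4),\qquad|t_1|\le T_0:=1+(b_0+b)k_*^m .
\]
Let $b'=(3/4)^pb$ and $c_1=2(T_0+b'k_*^m)$. Note that $B_1\subset B(x',3/2)$ and $B(x',3\tau)\subset B_{4\tau}$.

If $m<0$, we apply Proposition \ref{expand} in $B(x',3/4)$ with the level $(s/b')^{1/m}\le k_*$, for each $s\in[b'k_*^m,2c_1]$. If $m=0$, we apply it $i$ times in succession in this ball and put $s=ib'$, for each integer $1\le i\le2c_1/b'$. In both cases $u\ge c$ in $B_1\times(t_1+s/2,t_1+s)$, with $c>0$ independent of $u$ and $s$. These time intervals cover $(c_1/2,c_1)$ up to a null set.
\end{proof}

\section{Existence for a Cauchy--Dirichlet problem}\label{exist}

In this section there are no additional assumptions on $X$. Fix a ball $\Omega$ and $0<\epsilon<1$. Let $V$ be the set of bounded functions $v$ such that $v-\epsilon\in N^{1,p}(X)$ and $v=\epsilon$ almost everywhere outside $\Omega$. We write $E(v)=\frac1p\int_Xg_v^p\dmu$.

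We use the following theorem of Crandall and Liggett \cite[Theorem I and its proof]{CL}. Let $\mathcal A$ be an accretive, possibly multivalued, operator in a Banach space. Suppose that $\overline{D(\mathcal A)}$ is contained in the range of $\mathrm{Id}+h\mathcal A$ for all $h>0$. Then, for $f\in\overline{D(\mathcal A)}$, the elements $(\mathrm{Id}+h\mathcal A)^{-\lceil t/h\rceil}f$ converge as $h\to0$, locally uniformly in $t\ge0$.

\begin{theorem}\label{cauchy}
Let $u_0\in V$ with $\epsilon\le u_0\le1$. There is a function $u$ on $X\times[0,\infty)$ with $u(0)=u_0$, $u(t)\in V$ and $\epsilon\le u\le1$ such that the following holds for every $T>0$. We have $u^q\in W^{1,2}(0,T;L^2(\Omega))$, and
\begin{equation}\label{strong}
\int_0^TE(u)\dt\le\int_0^TE(v)\dt+\int_0^T\!\!\int_\Omega(v-u)\partial_tu^q\dmu\dt
\end{equation}
for every bounded measurable $v$ with $v(t)\in V$ for almost every $t$. Moreover,
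\begin{equation}\label{massdec}
E(u(T))\le E(u_0),\qquad\int_\Omega u(T)^q\dmu\le\int_\Omega u_0^q\dmu .
\end{equation}
The function $u$ is a solution in $\Omega\times(0,T)$. If $u_0=1$ in a ball $B\subset\Omega$, then the extension of $u$ by $1$ to negative times is a solution in $B\times(-T,T)$.
\end{theorem}

\begin{proof}
Define $\mathcal A$ in $L^1(\Omega)$ by declaring that $\xi\in\mathcal A(w^q)$ if $w\in V$, $\epsilon\le w\le1$, $\xi\in L^\infty(\Omega)$ and
\[
E(w)+\int_\Omega\xi(v-w)\dmu\le E(v)\quad\text{for all }v\in V.
\]
Let $\xi_i\in\mathcal A(w_i^q)$, $i=1,2$, and $\psi=\min\{(w_1-w_2)_+,1/j\}$. Testing with $w_1-\psi$ and $w_2+\psi$ and using \eqref{exch}, we get $\int(\xi_1-\xi_2)\psi\dmu\ge0$. Multiply by $j$, let $j\to\infty$, and repeat with the indices interchanged. This gives $\int(\xi_1-\xi_2)\operatorname{sign}(w_1-w_2)\dmu\ge0$, so $\mathcal A$ is accretive.

Let $\epsilon^q\le f\le1$ and $h>0$. Truncation at $\epsilon$ and $1$ does not increase the functional
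\[
E(v)+\frac1h\int_\Omega\Big(\frac{|v|^{q+1}}{q+1}-fv\Big)\dmu .
\]
Hence it has a minimizer $w$ in $V$ with $\epsilon\le w\le1$. By convexity of $E$, we have $(f-w^q)/h\in\mathcal A(w^q)$. This proves the range condition.

Let $u_i^q=(\mathrm{Id}+h\mathcal A)^{-i}u_0^q$. Then
\begin{equation}\label{disc}
E(u_i)\le E(v)+\int_\Omega(v-u_i)\frac{u_i^q-u_{i-1}^q}h\dmu,\qquad v\in V.
\end{equation}
The choice $v=u_{i-1}$ gives $E(u_i)\le E(u_0)$ and $\sum_ih^{-1}\|u_i^q-u_{i-1}^q\|_2^2\le C(\epsilon,q)E(u_0)$. In particular, $u_0^q\in\overline{D(\mathcal A)}$. By the Crandall--Liggett theorem and boundedness, $u_{\lceil t/h\rceil}$ converges to some $u(t)$ in every $L^s(\Omega)$, $s<\infty$. The difference quotients in \eqref{disc} are bounded in $L^2(\Omega\times(0,T))$, so they converge weakly to $\partial_tu^q$. Lower semicontinuity and Fatou's lemma give $u(t)\in V$, the first inequality in \eqref{massdec} and \eqref{strong}.

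For the second inequality in \eqref{massdec}, take $v=u-\min\{u-\epsilon,1/j\}$, multiply by $j$ and let $j\to\infty$. For the last two assertions, take $v=u+\varphi$ and integrate by parts in time.
\end{proof}

\begin{lemma}\label{comp}
Let $u$ be as in Theorem \ref{cauchy}. Let $b(x,t)=b_1(x)+b_2(t)$, where $b_1\in N^{1,p}(X)$ is bounded and $b_2$ is Lipschitz. Fix an open set $U$ and a sign, and let $\psi_j=\chi_U\min\{(\pm(u-b))_+,1/j\}$. Assume that $\psi_j(0)=0$ and that $\epsilon\le b\le1$ where $\psi_j>0$. Assume also that, for all $j$ and almost every $t\in(0,T)$, the function $\psi_j(t)$ belongs to $N^{1,p}(X)$, vanishes outside $\Omega$ and satisfies
\[
E(b)\le E(b\pm\psi_j)\pm\int\psi_j\partial_tb^q\dmu .
\]
Then $\pm(u-b)\le0$ almost everywhere in $U\times(0,T)$.
\end{lemma}

\begin{proof}
Let $0<t<T$. Integrate the assumed inequality over $(0,t)$ and add it to \eqref{strong} on $(0,t)$ with $v=u\mp\psi_j$. By \eqref{exch}, $\pm\int_0^t\int\psi_j\partial_t(u^q-b^q)\dmu\dt\le0$. Multiply by $j$ and let $j\to\infty$. We obtain $\int_U(\pm(u^q-b^q))_+(t)\dmu\le0$.
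\end{proof}

\section{The Harnack inequality implies volume growth and the Poincar\'e inequality}\label{nec}

In this section we assume that the intrinsic parabolic Harnack inequality holds. Constants depend on $p,q,c_1,c_2,\sigma$ and on the indicated parameters. Our aim is the following estimate.

\begin{proposition}\label{cap}
For every $0<\delta<1$ there are $C,\Lambda\ge1$ such that
\begin{equation}\label{capeq}
\mu(\{f=0\}\cap B(y,r))\le Cr^p\int_{B(y,\Lambda r)}g_f^p\dmu
\end{equation}
whenever $f\in N^{1,p}(B(y,2\Lambda r))$, $0\le f\le1$ and $f=1$ in $B(y,\delta r)$. If $m>0$, then moreover \eqref{vol} holds for some $Q<pq/m$.
\end{proposition}

\subsection{Two consequences of the Harnack inequality}
For $\lambda\ge0$ let
\[
\mathcal J_\lambda(v;U)=\int_U\Big(\frac{g_v^p}p+\lambda\frac{|v|^{q+1}}{q+1}\Big)\dmu,\qquad\mathcal J_\lambda(v)=\mathcal J_\lambda(v;X).
\]
A bounded nonnegative function $h\in N^{1,p}(B)$ is a \emph{$\lambda$-minimizer} in a ball $B$ if $\mathcal J_\lambda(h;B)\le\mathcal J_\lambda(h+\psi;B)$ for all bounded $\psi\in N^{1,p}(X)$ that vanish almost everywhere outside $B$. Set $K=2\sigma+1$ and $C_H=4c_2$.

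\begin{lemma}\label{EHI}
There is $\epsilon_0>0$ with the following property. Let $h$ be a $\lambda$-minimizer in $B(x,Kr)$ and let $k>0$. Assume that either $\lambda=0$, or $m\le0$ and $\lambda r^pk^m\le\epsilon_0$. If $\essinf_{B(x,r)}h\le k$, then $h\le C_Hk$ almost everywhere in $B(x,r)$.
\end{lemma}

\begin{proof}
Let $B=B(x,Kr)$. By convexity, $\int_Bg_h^p\dmu\le\int_Bg_{h+\psi}^p\dmu+p\lambda\int_Bh^q\psi\dmu$ for all $\psi$ as above. Let $a(t)=(1+m\lambda t/q)^{1/m}$ if $m\ne0$, and $a(t)=e^{\lambda t/q}$ if $m=0$. Then $(a^q)'=\lambda a^{p-1}$. Choose $\psi=\varphi(t)/a(t)$, multiply by $a^p$ and integrate in time. This shows that $u(x,t)=a(t)h(x)$ is a solution on every interval where $\frac12\le a\le2$.

Suppose that $\lambda>0$. There is $T_0=T_0(p,q)>0$ such that $\frac12\le a\le2$ for $|t|<2T_0/\lambda$. Consider points $(x_0,t_0)$ with $x_0\in B(x,r)$, $h(x_0)>k$ and $|t_0|<T_0/\lambda$. For small $\epsilon_0$ we have
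\[
c_1u(x_0,t_0)^m(2\sigma r)^p\le c_1(k/2)^m(2\sigma r)^p\le T_0/\lambda .
\]
Thus the Harnack inequality with radius $2r$ applies at almost all such points. Since $B(x,r)\subset B(x_0,2r)$, it gives $h(x_0)/2\le2c_2k$. If $\lambda=0$, then $u=h$ is a solution on every bounded interval, and the same argument applies on a sufficiently long one.
\end{proof}

\begin{lemma}\label{start}
Let $u$ be as in Theorem \ref{cauchy}, with $u_0=1$ in $B(y,2\sigma r)\subset\Omega$. Then $u\ge1/c_2$ almost everywhere in $B(y,r)\times(\frac12c_1r^p,c_1r^p)$.
\end{lemma}

\begin{proof}
Extend $u$ by $1$ to negative times. Apply the Harnack inequality with radius $r$ at a sequence of points $(x,t)\to(y,0)$ with $t<0$.
\end{proof}

\subsection{Chains}
An \emph{$s$-chain with $n$ steps} is a sequence $x_0,\dots,x_n$ with $d(x_i,x_{i+1})<s$ for all $i$. Repetitions are allowed.

\begin{lemma}\label{chain}
There is an integer $L$ such that, for every $s>0$, any two points at distance less than $2s$ are joined by an $s$-chain with $L$ steps.
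\end{lemma}

By iteration, points at distance less than $2^js$ are joined by an $s$-chain with $L^j$ steps.

\begin{proof}
Scale so that $s=1$. Let $\epsilon=1/(8c_2)$, and let $c_*$ and $c^*$ be the minimum and maximum of $q\xi^{q-1}$ over $\epsilon\le\xi\le1$. Let $r_0=1/(8\sigma)$, $t_0=\frac12c_1r_0^p$ and $\beta=c^*/t_0$.

\emph{Step 1: a barrier.} For $x_0\in X$ let $\phi$ minimize $E(v)-\beta\int v\dmu$ among all $v\in N^{1,p}(X)$ with $0\le v\le\chi_{B(x_0,1/2)}$. We claim that
\begin{equation}\label{phi}
\phi\ge\epsilon\quad\text{almost everywhere in }B(x_0,r_0).
\end{equation}
Let $u$ be given by Theorem \ref{cauchy} in $\Omega=B(x_0,1/2)$, with $u_0=1$ in $B(x_0,1/4)$. We apply Lemma \ref{comp} with the plus sign, $U=X$ and $b=\epsilon+\phi+(1-t/t_0)_+$. The function $\phi+\psi_j$ is admissible in the problem for $\phi$, and so $E(b)\le E(b+\psi_j)-\beta\int\psi_j\dmu$. Also $\partial_tb^q\ge-\beta$ where $\psi_j>0$. Hence $u\le\epsilon+\phi$ for $t>t_0$, and \eqref{phi} follows from Lemma \ref{start}.

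\emph{Step 2: slowly varying data move slowly.} Let $T=3\cdot2^{|m|}c_1(3\sigma)^p$. Choose $\delta>0$ so small that $\delta+\beta'T\le\epsilon$, where $\beta'=\beta\delta^{p-1}/c_*$, and let $\omega=\delta\epsilon/4$. Let $u$ be given by Theorem \ref{cauchy} in any ball $\Omega$, and suppose that $|u_0(x)-u_0(x')|\le\omega$ whenever $d(x,x')<1$. We claim that
\begin{equation}\label{close}
|u-u_0|\le\epsilon\quad\text{almost everywhere in }X\times(0,T).
\end{equation}
Fix a sign and let $A=\esssup_{X\times(0,T)}(\pm(u-u_0)-\beta't)$. It suffices to prove that $A\le\delta$, so suppose that $A>\delta$. For $x_0\in X$ and the corresponding $\phi$, let $U=B(x_0,1)$ and
\[
b=u_0(x_0)\pm(\omega+A+\beta't-\delta\phi).
\]
In $U$ we have $\pm(b-u_0)\ge0$ and $\pm(u-b)\le\delta\phi$. Hence the functions $\psi_j$ of Lemma \ref{comp} satisfy $\psi_j\le\delta\phi$. They vanish at $t=0$, outside $\Omega$ and outside $B(x_0,1/2)$, and $\epsilon\le b\le1$ where $\psi_j>0$. Comparing $\phi$ with the admissible function $\phi-\psi_j/\delta$ gives
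\[
E(b)\le E(b\pm\psi_j)+\beta\delta^{p-1}\int\psi_j\dmu\le E(b\pm\psi_j)\pm\int\psi_j\partial_tb^q\dmu .
\]
Lemma \ref{comp} and \eqref{phi} now show that
\[
\pm(u-u_0)-\beta't\le A+2\omega-\delta\epsilon=A-\delta\epsilon/2
\]
almost everywhere in $B(x_0,r_0)\times(0,T)$. Since $x_0$ is arbitrary, this contradicts the definition of $A$.

\emph{Step 3: conclusion.} Let $d(x,x')<2$. Let $d_1(z)\in[0,\infty]$ be the infimum of the lengths $\sum d(x_i,x_{i+1})$ of all $1$-chains from $x$ to $z$. Then $d_1\ge d(x,\cdot)$, and $d_1(z')\le d_1(z)+d(z,z')$ if $d(z,z')<1$. Thus Step 2 applies to
\[
u_0=\max\{\epsilon,1-\omega d_1\},\qquad\Omega=B(x,\omega^{-1}+3\sigma+1).
\]
By \eqref{close}, $\frac12\le u\le1$ almost everywhere in $B(x,1)\times(T/3,2T/3)$. By the choice of $T$, the Harnack inequality with radius $3$ applies at almost every point of this set. It gives $u\ge4\epsilon$ in a neighborhood of $x'$ during some time interval in $(0,T)$. Hence $u_0(x')\ge3\epsilon$ by \eqref{close}, and so $d_1(x')<1/\omega$.

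Among the $1$-chains from $x$ to $x'$ of length less than $1/\omega$, choose one with the fewest steps. Any two consecutive steps have total length at least $1$, since otherwise they could be merged. Thus there are at most $2/\omega+1$ steps.
\end{proof}

\subsection{The capacity estimate for $m\le0$}
For a bounded function $w$ let $w_*(x)=\lim_{s\to0}\essinf_{B(x,s)}w$. Then $w_*\le w$ almost everywhere.

We use the following comparison argument. Let $\lambda>0$, and let $v$ and $v'$ minimize $\mathcal J_\lambda$ in two convex classes of nonnegative functions. Let $\psi\in N^{1,p}(X)$ be of the form $\psi=\chi_G(v-v'-\omega)_+$, with a measurable set $G$ and a constant $\omega\ge0$. By \eqref{exch} and convexity of $s^{q+1}$, we have $\mathcal J_\lambda(v-\psi)+\mathcal J_\lambda(v'+\psi)\le\mathcal J_\lambda(v)+\mathcal J_\lambda(v')$. Since $\mathcal J_\lambda$ is strictly convex,
\begin{equation}\label{order}
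\psi=0\quad\text{if $v-\psi$ and $v'+\psi$ belong to the respective classes.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{cap} for $m\le0$]
Scale so that $r=1$. We first fix the constants. By Lemma \ref{chain} there are integers $A'\ge A\ge2K^2$ with the following property. Points at distance less than $2Ks$ are joined by an $s$-chain with $A$ steps, and points at distance less than $2As$ by an $s$-chain with $A'$ steps. Define $\beta$ by $2^\beta=C_H^{A'}$, and choose $0<\kappa<1/(2K)$ with
\[
(1-2K\kappa)^{-\beta}-(1+2K\kappa)^{-\beta}\le1/(8C_H).
\]
Let
\[
\rho=\frac\delta3,\qquad\rho_1=\frac\rho{2K},\qquad s_n=\frac{2^{-n}\rho_1}{2A'+2},\qquad k_n=2^{\beta n}k_0,
\]
where $k_0>0$ is so small that
\begin{equation}\label{k0}
8C_Hk_0\le1,\qquad8C_Hk_1\le\Big(\frac\rho{(K/\kappa+A)s_0}\Big)^\beta .
\end{equation}
Choose $n_0$ so that points at distance less than $1$ are joined by an $s_0$-chain with $n_0$ steps. Finally, let
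\[
k=C_H^{-n_0}k_0,\qquad\lambda=\epsilon_0k^{-m},\qquad\Lambda=1+(n_0+A')s_0 .
\]
Since $m\le0$, Lemma \ref{EHI} applies to $\lambda$-minimizers for all radii at most $1$ and all levels at least $k$.

Let $P$ minimize $\mathcal J_\lambda$ among all $v\in N^{1,p}(X)$ with $\chi_{B(y,\delta)}\le v\le\chi_{B(y,\Lambda)}$. We will show that
\begin{equation}\label{P}
P\ge k\quad\text{almost everywhere in }B(y,1).
\end{equation}
This implies \eqref{capeq}. Indeed, $\min\{P,f\}$, extended by zero, is admissible, and so
\[
\frac\lambda{q+1}\int_{\{f<P\}}(P^{q+1}-f^{q+1})\dmu\le\frac1p\int_{B(y,\Lambda)}g_f^p\dmu .
\]
Suppose that \eqref{P} fails. Then $P_*(z)<k$ for some $z\in B(y,1)\setminus B(y,\delta)$.

\emph{Step 1: an obstacle problem.} Take an $s_0$-chain from $z$ to $y$ with $n_0$ steps, and stop it at its first point in $B(y,\rho_1)$. Let $U_0$ be the set of points of the stopped chain. For $n\ge1$ let $U_n$ be the set of points that are joined to $U_{n-1}$ by an $s_n$-chain with $A'$ steps. Let $U=\bigcup_nU_n$. Then
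\begin{equation}\label{john}
B(x,As_n)\subset U_{n+1}\quad\text{for }x\in U_n .
\end{equation}
Every point of $U$ is reached from $U_0$ by a chain of length less than $A's_0$. Hence $U$ is an open subset of $B(y,\Lambda)$ that meets $B(y,\rho_1)$ and is disjoint from $B(y,\rho_1/2)$. Let
\[
S=B(y,\rho/2)\setminus U,\qquad W=B(y,\Lambda)\setminus S\supset U.
\]
For $M>1$ define
\[
D(x)=\min\big\{\rho,\max\{\rho M^{-1/\beta},d(x,y)-\rho\}\big\},\qquad\Phi=(\rho/D)^\beta .
\]
The function $D$ is $1$-Lipschitz and $1\le\Phi\le M$. Moreover, $\Phi=M$ in $B(y,\rho)$ and $\Phi=1$ outside $B(y,2\rho)$. Let $w$ minimize $\mathcal J_\lambda$ among all $v\in N^{1,p}(X)$ with
\[
M\chi_S\le v\le\Phi\chi_{B(y,\Lambda)}.
\]
If $\eta$ is a cutoff between $B(y,\rho/2)$ and $B(y,\rho)$, then $M\eta$ is admissible. Since $q+1\le p$,
\begin{equation}\label{enM}
E(w/M)\le\mathcal J_\lambda(\eta).
\end{equation}
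The function $\psi=\chi_{X\setminus B(y,2\rho)}(w-P)_+$ vanishes in $B(y,3\rho)$, so it belongs to $N^{1,p}(X)$. By \eqref{order}, $w\le P$ outside $B(y,2\rho)$. Thus $w_*(z)\le k$ for every $M$.

We also note that $w$ is a $\lambda$-minimizer in every ball $B\subset W$ in which $w\le\Phi/2$. Indeed, if $\psi$ is bounded and vanishes outside $B$, then $(w+t\psi)_+$ is admissible for small $t>0$. Therefore
\[
\mathcal J_\lambda(w)\le\mathcal J_\lambda(w+t\psi)\le(1-t)\mathcal J_\lambda(w)+t\mathcal J_\lambda(w+\psi).
\]

\emph{Step 2: small scales.} Let $0<s\le\min\{1,\kappa D(x)\}$, $B(x,2Ks)\subset W$ and $w_*(x)\le\omega$, where $\omega=\Phi(x)/(8C_H)$. We claim that $w\le\Phi/2$ almost everywhere in $B(x,s)$.

By the choice of $\kappa$, the oscillation of $\Phi$ in $B(x,2Ks)$ is at most $\omega$. Let $\bar\Phi$ be its supremum there, and let $B=B(x,Ks)$. Let $h$ minimize $\mathcal J_\lambda$ among all $v\in N^{1,p}(X)$ with $v=w$ outside $B$ and $0\le v\le\bar\Phi$ in $B$. Since $0\le w\le\bar\Phi$ in $B(x,2Ks)$, truncation in this ball shows that $h$ is a $\lambda$-minimizer in $B$.

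Apply \eqref{order} first with $\psi=(w-h)_+$ and then with $\psi=(h-w-\omega)_+$. In the second case $w+\psi$ is admissible because $h-\omega\le\Phi$ in $B$. We obtain
\[
w\le h\le w+\omega .
\]
Thus $\essinf_{B(x,s)}h\le2\omega$. Lemma \ref{EHI} gives $w\le2C_H\omega=\Phi(x)/4\le\Phi/2$ in $B(x,s)$.

\emph{Step 3: all scales.} We prove the following statement for every $n\ge0$.
\begin{itemize}
\item[$(*_n)$] If $B(x,As_n)\subset W$ and $w_*(x)\le\ell$, where $k\le\ell\le\min\{k_n,\Phi(x)/(8C_H)\}$, then $w\le\Phi/2$ almost everywhere in $B(x,Ks_n)$ and $w\le C_H\ell$ almost everywhere in $B(x,s_n)$.
\end{itemize}
The second conclusion follows from the first by the last observation in Step 1 and Lemma \ref{EHI}. The first follows from Step 2 if $Ks_n\le\kappa D(x)$. Since $D\ge\rho M^{-1/\beta}$, this proves $(*_n)$ for large $n$, and we proceed by downward induction.

Assume $(*_{n+1})$, and let $x$ be as in $(*_n)$ with $Ks_n>\kappa D(x)$. Let $x'\in B(x,Ks_n)$, and join $x$ to $x'$ by an $s_{n+1}$-chain $x_0,\dots,x_A$. Then $B(x_i,As_{n+1})\subset B(x,As_n)\subset W$. Moreover $D(x_i)\le(K/\kappa+A)s_n$, so \eqref{k0} gives $k_{n+1}\le\Phi(x_i)/(8C_H)$. Since $C_H^A\ell\le k_{n+1}$, we may apply $(*_{n+1})$ at $x_0,\dots,x_A$ in turn, obtaining $w_*(x_i)\le C_H^i\ell$. In particular, $w\le\Phi/2$ almost everywhere near $x'$. This proves $(*_n)$.

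\emph{Step 4: the limit $M\to\infty$.} Starting from $w_*(z)\le k$, apply $(*_0)$ along the stopped chain. This is possible by \eqref{john} and \eqref{k0}, and it gives $w_*\le k_0$ on $U_0$.

Let $x\in U_n\cap B(y,\rho/2)$. This point is reached from $U_0$ by taking, for $i=1,\dots,n$, an $s_i$-chain in $U_i$ with $A'$ steps. All these chains lie in $B(y,\rho)$, where $\Phi=M$. If $M\ge8C_Hk_n$, we may apply $(*_i)$ along the $i$th chain, by \eqref{john} and since $k_i=C_H^{A'}k_{i-1}$. It follows that $w_*(x)\le k_n$, and then that $w\le C_Hk_n$ almost everywhere in $B(x,s_n)$.

The sets $U_n$ and the numbers $k_n$ do not depend on $M$. Hence $w/M\to\chi_S$ almost everywhere in $B(y,\rho/2)$ as $M\to\infty$ through the integers, and $0\le w/M\le1$. By \eqref{enM}, $\chi_S\in N^{1,p}(B(y,\rho/2))$. It takes only two values, so $g_{\chi_S}=0$ there, and $\chi_S$ is a $0$-minimizer in $B(y,\rho/2)=B(y,K\rho_1)$. But it equals $1$ in $B(y,\rho_1/2)$ and vanishes in the nonempty open set $U\cap B(y,\rho_1)$. This contradicts Lemma \ref{EHI} and proves \eqref{P}.
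\end{proof}

\subsection{The capacity estimate and volume growth for $m>0$}
\begin{proof}[Proof of Proposition \ref{cap} for $m>0$]
Let $A=(2c_2^m)^{1/p}$ and $\vartheta=1+\frac12\sigma^{-p}$, and define $\gamma>0$ by $c_2^\gamma=\vartheta$. Fix $y\in X$ and $R\ge1$, and let $\Omega=B(y,3\sigma AR)$ and $T=2c_1(2\sigma AR)^p$. Let $u$ be given by Theorem \ref{cauchy} with $u_0=\max\{\epsilon,\eta\}$, where $\eta$ is a cutoff between $B(y,1)$ and $B(y,2)$. We claim that there is $t\in(0,T)$ such that
\begin{equation}\label{low}
u(t)\ge cR^{-p/(m+\gamma)}\quad\text{almost everywhere in }B(y,R),
\end{equation}
where $c>0$ is independent of $R$ and $\epsilon$.

We construct points $(x_j,t_j)$ at which the Harnack inequality holds, with $x_j\in B'=B(y,1/(8\sigma^2))$. Write $k_j=u(x_j,t_j)\in(0,1]$, and define $r_j$ by
\[
c_1k_j^m(\sigma r_j)^p=t_j .
\]
By Lemma \ref{start} we can start with $k_0\ge1/c_2$ and $\frac12c_1(2\sigma)^{-p}<t_0<c_1(2\sigma)^{-p}$. Then $r_0\le A$.

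Suppose that $t_j\ge t_0$ and $r_j\le2AR$. Then $r_j\ge1/(4\sigma^2)$, so $B'\subset B(y,r_j/2)\subset B(x_j,r_j)$. Also $B(x_j,\sigma r_j)\times(0,2t_j)\subset\Omega\times(0,T)$. The Harnack inequality gives
\begin{equation}\label{it}
u\ge k_j/c_2\quad\text{almost everywhere in }B(y,r_j/2)\times(\vartheta t_j,(1+\sigma^{-p})t_j).
\end{equation}
If $r_j<2R$, we choose $(x_{j+1},t_{j+1})$ in this cylinder with $x_{j+1}\in B'$ and $k_{j+1}\ge k_j/c_2$. Then $r_{j+1}\le Ar_j\le2AR$, and we continue.

Since $t_j\ge\vartheta^jt_0$ and $k_j\le1$, we reach an index $j$ with $2R\le r_j\le2AR$. We have $k_j\ge c_2^{-j-1}$, that is, $k_j^\gamma\ge\vartheta^{-j-1}$. Hence
\[
k_j^{-m}=\frac{c_1(\sigma r_j)^p}{t_j}\le CR^p\vartheta^{-j}\le CR^pk_j^\gamma .
\]
Now \eqref{low} follows from \eqref{it}.

By \eqref{low} and \eqref{massdec},
\[
cR^{-pq/(m+\gamma)}\mu(B(y,R))\le\mu(B(y,2))+\epsilon^q\mu(\Omega).
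\]
Letting $\epsilon\to0$ and scaling, we obtain \eqref{vol} with $Q=pq/(m+\gamma)<pq/m$.

To prove \eqref{capeq}, scale so that $r=R=2/\delta$, and let $\Lambda=3\sigma A$. Then $f=1$ in $B(y,2)$, so $f_\epsilon=\max\{f,\epsilon\}\ge u_0$. Let $G(s,k)=q\int_0^s\xi^{q-1}(\xi-k)_+\,d\xi$. Use \eqref{strong} on $(0,t)$ with $v=\min\{u,f_\epsilon\}$, extended by $\epsilon$. Since $G(u_0,f_\epsilon)=0$, we obtain
\[
\int_\Omega G(u(t),f_\epsilon)\dmu=\int_0^t\!\!\int_\Omega(u-f_\epsilon)_+\partial_tu^q\dmu\dt\le\frac Tp\int_\Omega g_f^p\dmu .
\]
By \eqref{low}, the left-hand side is at least $G(cR^{-p/(m+\gamma)},\epsilon)\,\mu(\{f=0\}\cap B(y,R))$. Letting $\epsilon\to0$ gives \eqref{capeq}.
\end{proof}

\subsection{Doubling and the Poincar\'e inequality}
\begin{theorem}\label{thmnec}
The measure $\mu$ is doubling and a $(1,p)$-Poincar\'e inequality holds.
\end{theorem}

\begin{proof}
Apply \eqref{capeq} with $\delta=1/4$ to a cutoff between $B(y,r/4)$ and $B(y,r/2)$. This gives $\mu(B(y,r)\setminus B(y,r/2))\le C\mu(B(y,r/2))$, so $\mu$ is doubling.

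The space $X$ is connected. Otherwise the indicator of a nontrivial open and closed set would be a $0$-minimizer in every ball, contrary to Lemma \ref{EHI}. In proving the Poincar\'e inequality in $B=B(x,r)$, we may assume that $0<r\le2\diam X$. By connectedness there are points at distances $ir/20$, $i=0,\dots,4$, from $x$. The balls of radius $r/40$ around them are disjoint and contained in $B$. At least two of them, say $B^1=B(x_1,r/40)$ and $B^2=B(x_2,r/40)$, have measure at most $\mu(B)/4$.

Let $\Lambda$ correspond to $\delta=1/(80K)$ in Proposition \ref{cap}, and let $B'=B(x,(4\Lambda+1)r)$. Let $f\in N^{1,p}(B')$ with $0\le f\le1$ and $\mu(\{f=0\}\cap B)\ge\mu(B)/2$. We claim that
\begin{equation}\label{weaktype}
\mu(\{f=1\}\cap B)\le C\mathcal E,\qquad\text{where }\mathcal E=r^p\int_{B'}g_f^p\dmu .
\end{equation}
For $i=1,2$ let $h_i$ minimize $\int_{B'}g_v^p\dmu$ among all $v\in N^{1,p}(B')$ with $0\le v\le1$ and $v=f$ outside $B^i$. Then $h_i$ is a $0$-minimizer in $B^i$, and $r^p\int_{B'}g_{h_i}^p\dmu\le\mathcal E$. By Lemma \ref{EHI}, either $h_i\ge1/(2C_H)$ or $h_i\le1/2$ almost everywhere in $B(x_i,r/(40K))$.

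Suppose that the first alternative holds for some $i$. Applying \eqref{capeq} in $B(x_i,2r)\supset B$ to $\min\{1,2C_Hh_i\}$, we get
\[
\mu(B)/4\le\mu((\{f=0\}\cap B)\setminus B^i)\le C\mathcal E,
\]
and \eqref{weaktype} follows. Otherwise we apply \eqref{capeq} to $\min\{1,2(1-h_i)\}$ and get $\mu((\{f=1\}\cap B)\setminus B^i)\le C\mathcal E$ for $i=1,2$. Since $B^1$ and $B^2$ are disjoint, \eqref{weaktype} follows again.

We finish with Maz'ya's truncation argument. Let $v\in N^{1,p}(B')$, let $\bar v$ be a median of $v$ in $B$, and let $w=(\pm(v-\bar v))_+$. Apply \eqref{weaktype} to $f=\min\{1,(2^{-j}w-1)_+\}$ for each $j\in\mathbb Z$. Then
\begin{align*}
\int_Bw^p\dmu&\le\sum_j2^{(j+2)p}\mu(\{w\ge2^{j+1}\}\cap B)\\
&\le Cr^p\sum_j\int_{B'\cap\{2^j<w<2^{j+1}\}}g_v^p\dmu\le Cr^p\int_{B'}g_v^p\dmu .
\end{align*}
Adding the estimates for the two signs, and using H\"older's inequality and doubling, we obtain \eqref{PI}.
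\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is Theorem \ref{thmsuff}. In a geodesic space we have $\tau=1$, and hence $\sigma=4$. Conversely, (2) implies doubling and the Poincar\'e inequality by Theorem \ref{thmnec}. If $m\le0$, doubling gives \eqref{vol} for some $Q>0$, and $mQ<pq$ is automatic. If $m>0$, Proposition \ref{cap} gives \eqref{vol} with $mQ<pq$.
\end{proof}

\begin{remark}\label{verbatim}
Let $X$ be geodesic and $m\le0$. Then Lemma \ref{chain} holds trivially with $L=2$, and the proof of $(2)\Rightarrow(1)$ applies the Harnack inequality only to the functions $a(t)h(x)$ of Lemma \ref{EHI}. These are smooth in time with values in $N^{1,p}$. Thus \cite[Theorem 1.1]{E} holds, with exactly the definitions given there, when doubling is moved from the hypotheses into condition (1). Completeness and the Rellich--Kondrachov property can be omitted.
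\end{remark}

\begin{thebibliography}{99}

\bibitem{AHM} R. Alvarado, P. Haj{\l}asz and L. Mal\'y. A simple proof of reflexivity and separability of $N^{1,p}$ Sobolev spaces, \emph{Ann. Fenn. Math.}, 48:255--275, 2023.

\bibitem{ACD} L. Ambrosio, M. Colombo and S. Di Marino. Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope, \emph{Adv. Stud. Pure Math.}, 67:1--58, 2015.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn. \emph{Nonlinear potential theory on metric spaces}, EMS, Z\"urich, 2011.

\bibitem{BDGLS} V. B\"ogelein, F. Duzaar, U. Gianazza, N. Liao and C. Scheven. H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations, arXiv 2305.08539, 2023.

\bibitem{BHSS} V. B\"ogelein, A. Her\'an, L. Sch\"atzler and T. Singer. Harnack's inequality for doubly nonlinear equations of slow diffusion type, \emph{Calc. Var. Partial Differential Equations}, 60(6), 2021.

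\bibitem{CK} L. Caffarelli and D. Kinderlehrer. Potential methods in variational inequalities, \emph{J. Analyse Math.}, 37:285--295, 1980.

\bibitem{CHSL} F. M. Cassanello, E. Henriques, L. Kurki Sch\"atzler and N. Liao. Critical regularity for doubly nonlinear equations, preprint, arXiv 2612.12355, 2026.

\bibitem{CL} M. G. Crandall and T. M. Liggett. Generation of semi-groups of nonlinear transformations on general Banach spaces, \emph{Amer. J. Math.}, 93:265--298, 1971.

\bibitem{De} T. Delmotte. Parabolic Harnack inequality and estimates of Markov chains on graphs, \emph{Rev. Mat. Iberoamericana}, 15(1):181--232, 1999.

\bibitem{DGV08} E. DiBenedetto, U. Gianazza and V. Vespri. Harnack estimates for quasi-linear degenerate parabolic differential equations, \emph{Acta Math.}, 200(2):181--209, 2008.

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri. \emph{Harnack's inequality for degenerate and singular parabolic equations}, Springer, New York, 2012.

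\bibitem{E} T. Elenius. Characterization of intrinsic parabolic Harnack inequalities for doubly nonlinear equations of slow diffusion type, preprint, arXiv 2610.32496, 2026.

\bibitem{EK} T. Elenius and J. Kinnunen. Doubling measures, Poincar\'e inequalities and parabolic Harnack inequalities for a doubly nonlinear equation, preprint, arXiv 2605.27665, 2026.

\bibitem{GLL} U. Gianazza, N. Liao and T. Lukkari. A boundary estimate for singular parabolic diffusion equations, arXiv 1703.04907, 2017.

\bibitem{Gr} A. Grigor'yan. The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.}, 182(1):55--87, 1991.

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson. \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, Cambridge, 2015.

\bibitem{He} A. Her\'an. Harnack inequality for parabolic quasi minimizers on metric spaces, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.}, 31(3):565--592, 2020.

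\bibitem{MM} N. Marola and M. Masson. On the Harnack inequality for parabolic minimizers in metric measure spaces, arXiv 1301.3765, 2013.

\bibitem{Mu} M. Murugan. On the length of chains in a metric space, arXiv 1909.09988, 2019.

\bibitem{SC} L. Saloff-Coste. A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Internat. Math. Res. Notices}, (2):27--38, 1992.

\bibitem{St} K. T. Sturm. Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality, \emph{J. Math. Pures Appl.}, 75(3):273--297, 1996.

\bibitem{Y} M. Yang. Elliptic Harnack inequality and Poincar\'e inequality for $p$-energies on metric measure spaces, preprint, arXiv 2606.16405, 2026.

\end{thebibliography}

\end{document}
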